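# Haag–Kastler Nets for Integrable Quantum Field Theories with Multiplets of Bound States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two-dimensional Haag–Kastler nets from factorizing $S$-matrices which have bound state poles and need not be diagonal. For every $N\ge3$, the class contains the $S$-matrices of the $SU(N)$ principal chiral model, the $Z(N)$-Ising model and the $A_{N-1}$ affine Toda theory. It also contains the sine-Gordon $S$-matrix in the attractive range with one breather. The vacuum is cyclic for all double cones above a minimal width, the nets are asymptotically complete, and they scatter with the given $S$-matrix. The wedge algebra is obtained as a weak commutant, without any self-adjointness of the bound state operators.

*2020 Mathematics Subject Classification:* 81T05; 81T40; 81U40

## 1 Introduction

The operator-algebraic approach to integrable quantum field theory starts from a factorizing $S$-matrix and aims at a Haag–Kastler net which scatters with it. Following Schroer [21], one looks first for observables in wedges, and then for local ones in intersections of wedge algebras. When there are no poles in the physical strip, the wedge algebras were constructed in [15, 17]. For scalar and certain diagonal $S$-matrices, modular nuclearity then gives local observables above a minimal size [2, 7, 16].

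Many of the central models have bound states, hence poles. Cadamuro and Tanimoto [8] found that the residues which spoil wedge-locality are compensated by adding a bound state operator $\chi$ to the field. For scalar $S$-matrices, Tanimoto [24] reduced strong commutativity to the essential self-adjointness of $\chi(\xi)+\chi'(\eta)$, and proved the latter up to two particles. The work closest to ours is [9], which establishes weak commutativity for the $Z(N)$-Ising and Toda $S$-matrices. There $\chi$ cannot be made positive, so that even the existence of self-adjoint extensions is a problem, and the Reeh–Schlieder property is argued only for $N=3$. The non-diagonal case, in particular the Thirring and $SU(N)$-invariant $S$-matrices, is posed as a problem in [10]; see also [22] for further work on wedge-local observables with bound states.

In this paper we carry the program through to local algebras and scattering theory for the $S$-matrices of

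- the $SU(N)$ principal chiral model, for every $N\ge3$;
- the $Z(N)$-Ising model and the $A_{N-1}$ affine Toda theory, for every $N\geq3$ and every real coupling;
- the sine-Gordon model for $8\pi/3<\beta^2<4\pi$, with soliton, antisoliton and breather.

These include non-diagonal scattering, arbitrarily many masses, and double poles in the physical strip. We know of no published construction of a Borchers triple for any of them. As in [2], local observables are obtained above a minimal width. The models are defined by their $S$-matrices, and we do not compare them with Lagrangian constructions.

Our method avoids the self-adjointness problem. We define the right wedge algebra as the weak commutant of all the left fields. A single bound state operator does not control the analytic continuation of a wave function, but the whole family does. This implies that the weak commutant is an algebra, by the mechanism which Powers found for self-adjoint representations [20]. To produce elements of it, we add a small positive term to a right field, invert the resulting coercive form, and pass to a weak limit. This is the method of elliptic regularization [18]. The same control of analytic continuations yields modular nuclearity and the scattering states.

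Section 2 contains the assumptions, the fields and the main theorem. The Borchers triple is constructed in Section 3, local observables in Section 4, and scattering states in Section 5. The assumptions are verified for the models in Appendix A.

## 2 Preliminaries

### 2.1 Borchers triples and local nets

Let $W_{\rm R}=\{x:x_1>|x_0|\}=-W_{\rm L}$. Let $U$ be a positive energy representation of $\mathcal P_+^\uparrow$ with invariant vector $\Omega$. A von Neumann algebra $\mathcal M$ forms a *Borchers triple* with $U,\Omega$ if $\Omega$ is cyclic and separating for $\mathcal M$, the boosts preserve $\mathcal M$, and $\operatorname{Ad}U(x)\mathcal M\subset\mathcal M$ for $x\in W_{\rm R}$. It defines a local covariant net by
$$\mathcal A\big((W_{\rm R}+x)\cap(W_{\rm L}+y)\big)=\operatorname{Ad}U(x)\mathcal M\cap\operatorname{Ad}U(y)\mathcal M'.$$
The *width* of this double cone is the proper distance of $x$ and $y$.

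### 2.2 Factorizing $S$-matrices with poles

We treat two kinds of particle spectra:

- **(A)** $c=\pi/N$ with $N\ge3$, $\ r=N-1$, $\ \bar r=N$;
- **(B)** $0<c<\pi/4$, $\ r=\bar r=2$.

For each *label* $k=1,\dots,r$ there is a multiplet $\mathcal K_k$, a finite-dimensional Hilbert space, with mass $m_k=m\sin kc/\sin c$. We put $\mathcal K=\bigoplus_{k=1}^r\mathcal K_k$. The $S$-matrix $S=\bigoplus S_{kl}$ consists of meromorphic functions $S_{kl}(\zeta):\mathcal K_k\otimes\mathcal K_l\to\mathcal K_l\otimes\mathcal K_k$. We also set $\mathcal K_0=\mathbb C$ and, in case (A), $\mathcal K_N=\mathbb C$; for these labels $S_{kl}$ is the flip. Our assumptions are the following.

**(S1)** *Unitarity and Yang–Baxter equation.* $S(\zeta)^{-1}=S(-\zeta)=S(\bar\zeta)^*$, and
$$S(\zeta)_{12}S(\zeta+\zeta')_{23}S(\zeta')_{12}=S(\zeta')_{23}S(\zeta+\zeta')_{12}S(\zeta)_{23}.$$

**(S2)** *Regularity.* $S_{kk}(0)=-1$ for $1\le k\le r$. For some $\kappa\in(0,c/2)$, $S$ is bounded on $-\kappa\le\operatorname{Im}\zeta\le c$ outside each neighbourhood of $ic$.

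**(S3)** *Bootstrap.* For $0\le k<\bar r$ there are surjections $\mu_k:\mathcal K_1\otimes\mathcal K_k\to\mathcal K_{k+1}$ and $\mu'_k:\mathcal K_k\otimes\mathcal K_1\to\mathcal K_{k+1}$, with $\mu_0=\mu_0'=1$ and $\mu_1$ nondegenerate in both arguments, such that
$$\mu_{k+1}(1\otimes\mu'_k)=\mu'_{k+1}(\mu_k\otimes1),$$
$$S_{l,k+1}(\zeta)(1\otimes\mu'_k)=(\mu'_k\otimes1)\big(1\otimes S_{l1}(\zeta+ikc)\big)\big(S_{lk}(\zeta-ic)\otimes1\big).$$

**(S4)** *Poles.* Consider the strip $0\le\operatorname{Im}\zeta\le\pi-c/2$ in case (A), and $0\le\operatorname{Im}\zeta\le\pi/2$ in case (B). There $S_{k1}$ is bounded, apart from a simple pole at $i(k+1)c$ if $k<r$ and a simple pole at $i(k-1)c$ if $k>1$. The residues are $\frac i{2\pi}R^s_k$ and $-\frac i{2\pi}R^t_k$, respectively, where
$$R_k^s=\mu_k^*\mu_k',\qquad R_k^t=(1\otimes\mu'_{k-1})(\mu_{k-1}^*\otimes1).$$

**(S5)** *Crossing.* In case (A), $\mu_{N-1}(x\otimes y)=\mu'_{N-1}(y\otimes x)=\langle\Theta x,y\rangle$ for an antiunitary $\Theta:\mathcal K_1\to\mathcal K_{N-1}$. In case (B), there is an antiunitary involution $\Theta$ of $\mathcal K_1$ such that the operators $S_l^{x,y}(\zeta)=(x^*\otimes1)S_{l1}(\zeta)(1\otimes y)$ satisfy $S_l^{x,y}(\zeta)^*=S_l^{\Theta x,\Theta y}(\bar\zeta+i\pi)$.

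In case (A), crossing symmetry is the bootstrap equation for $k=N-1$, and (S5) gives $R^t_N=1$. No separate assumption is made on the higher poles in the scattering of two heavy particles.

Let $\mathcal E$ be the multiplet of mass $m$, that is, $\mathcal K_1\oplus\mathcal K_{N-1}$ in case (A) and $\mathcal K_1$ in case (B). We regard $\Theta$ as an involution of $\mathcal E$.

### 2.3 The Fock space

We use the $S$-symmetric Fock space $\mathcal H=\bigoplus\mathcal H_n$ of [17]. Here $\mathcal H_n\subset L^2(\mathbb R^n,\mathcal K^{\otimes n})$ is the subspace invariant under the unitary representation of the symmetric group given by
$$(D_n(\tau_j)f)(\boldsymbol\theta)=S(\theta_{j+1}-\theta_j)_{j,j+1}\,f(\dots,\theta_{j+1},\theta_j,\dots),$$
and $P_n$ is the projection onto it. The translation $U(x)$ multiplies by $\prod_je^{ip_{k_j}(\theta_j)\cdot x}$, where $p_k(\theta)=m_k(\cosh\theta,\sinh\theta)$. We put $q=-i\,d/d\theta$, so that $(e^{sq}\psi)(\theta)=\psi(\theta-is)$. The boosts are $e^{-i\lambda K}$ with $K=\sum_jq_j$. The number operator is $\mathsf N$, and $\mathbb S_{a,b}=\mathbb R+i(a,b)$.

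For $u\in\mathcal H_n$ let
$$z(\theta)u=\sqrt n\,u(\theta,\cdot)\in\mathcal K\otimes\mathcal H,\qquad z'(\theta)u=\sqrt n\,u(\cdot,\theta)\in\mathcal H\otimes\mathcal K.$$
The smeared operators $z(\psi)=\int\psi(\theta)^*z(\theta)\,d\theta$ and $z^\dagger(\psi)=z(\psi)^*$, and their primed versions, are bounded by $\|\psi\|(\mathsf N+1)^{1/2}$. Define $M(\zeta):\mathcal H_n\otimes\mathcal K\to\mathcal K\otimes\mathcal H_n$ as multiplication by
$$S(\theta_1-\zeta)_{12}\cdots S(\theta_n-\zeta)_{n,n+1}.$$
It is bounded on $-s\le\operatorname{Im}\zeta\le\kappa$ for each $s<c$, and $M(\zeta)^*=M(\bar\zeta)^{-1}$. The operator $z(\psi)$ commutes with $z'(\theta)$, and
$$z(\theta)=M(\theta)z'(\theta),\qquad z'(\theta)z^\dagger(\psi)u=z^\dagger(\psi)z'(\theta)u+M(\theta)^{-1}(\psi(\theta)\otimes u).\tag{2.1}$$

Let $\mathcal Q$, respectively $\mathcal Q'$, consist of the finite-particle vectors with $u_n\in\operatorname{Dom}e^{cq_1/2}$, respectively $u_n\in\operatorname{Dom}e^{-cq_n/2}$.

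**Lemma 2.1.** *For $u\in\mathcal H_n$ and all $j$,*
$$\|e^{\kappa q_j}u\|\le C^n\|e^{\kappa q_1}u\|,\qquad\|e^{-\kappa q_j}u\|\le C^n\|e^{-\kappa q_n}u\|.$$
*If $u\in\mathcal Q\cap\mathcal Q'$, then $u$ is holomorphic on $\sum|\operatorname{Im}\theta_j|<\kappa$, with bounded $L^2$-norms on horizontal slices. Its components with equal labels at places $j\neq l$ vanish on $\theta_j=\theta_l$.*

*Proof.* Moving $\theta_j$ to the first or last place costs at most $n-1$ factors $S$, each bounded for $|\operatorname{Im}\theta_j|\le\kappa$. This gives the inequalities, and convexity gives the tube. For the last claim, make the two variables adjacent and use $S_{kk}(0)=-1$. ∎

We need a domain of test vectors. Fix $c<c'<\pi/2$. Let $\mathcal O_n$ be the space of holomorphic $\mathcal K^{\otimes n}$-valued functions on $\{|\operatorname{Im}\theta_j|<c'\}$ which are $O(\exp(-\rho\sum\cosh\operatorname{Re}\theta_j))$ for every $\rho$. It is dense in $L^2$, since it contains the products of plane waves with $\prod_j\exp(-\cosh\gamma\theta_j)$, $1<\gamma<\pi/2c'$. With $e$ the order of the pole of $S$ at $ic$, put
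$$\Pi=\prod_{l<j}\Big(\frac{\theta_l-\theta_j-ic}{\theta_l-\theta_j-2\pi i}\Big)^e,\qquad\mathcal D=\operatorname{span}\bigcup_{n\geq0}P_n(\Pi\mathcal O_n).$$
The domain $\mathcal D$ is dense and Poincaré invariant. For $f\in\Pi\mathcal O_n$, every $D_n(\sigma)f$ lies in the domains of $e^{cq_1}$ and $e^{-cq_n}$, because $\Pi$ cancels the poles met by these continuations.

Moreover, $\Pi\mathcal O_n$ is a core for $e^{cq_1}$ and for $\sum_je^{\kappa q_j}$. Indeed, $\mathcal O_n$ is a core, being dense and invariant under real shifts, and $\Pi^{\pm1}$ are bounded on the strips involved.

### 2.4 The wedge-local observables

Let $\mathcal T$ be the space of analytic functions $\xi:\mathbb S_{0,\pi}\to\mathcal E$ with finite norm
$$\|\xi\|_{\mathcal T}=\sup_\lambda\big(\|\xi(\cdot+i\lambda)\|_1+\|\xi(\cdot+i\lambda)\|_\infty\big),$$
and put $\xi^\sharp(\zeta)=\Theta\xi(\bar\zeta+i\pi)$. Define $\mathcal T'$ in the same way on $\mathbb S_{-\pi,0}$, with $\eta^\sharp(\zeta)=\Theta\eta(\bar\zeta-i\pi)$. A subscript $1$ denotes the $\mathcal K_1$-component.

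Let $\hat{\mathcal K}=\mathbb C\oplus\mathcal K$, where the first summand serves as both $\mathcal K_0$ and $\mathcal K_N$. Let $\mathsf P$ and $\mathsf P_k$ be the projections onto $\mathcal K$ and $\mathcal K_k$. For $|\operatorname{Im}\zeta|<c/2$ we define operators on $\hat{\mathcal K}$ by
$$a^+_\xi(\zeta)=\sum_{0\le k<\bar r}\mu_k\big(\xi_1(\zeta+i(k+\tfrac12)c)\otimes\cdot\,\big),\qquad b^+_\eta(\zeta)=\sum_{0\le k<\bar r}\mu'_k\big(\cdot\otimes\,\eta_1(\zeta-i(k+\tfrac12)c)\big),$$
$$a_\xi=a^+_\xi+(a^+_{\xi^\sharp})^\dagger,\qquad b_\eta=b^+_\eta+(b^+_{\eta^\sharp})^\dagger,$$
where $a^\dagger(\zeta)=a(\bar\zeta)^*$. Thus
$$a_\xi(\zeta)=\sum_{\beta\in\mathsf B}\Gamma_\beta\big(\xi(\zeta+i\beta)\big),\qquad\mathsf B=\{(k+\tfrac12)c,\ \pi-(k+\tfrac12)c:0\le k<\bar r\},\tag{2.2}$$
with linear maps $\Gamma_\beta:\mathcal E\to\operatorname{End}\hat{\mathcal K}$. Distinct points of $\mathsf B$ are at distance at least $c$. The operators $\Gamma^\circ_\beta=\mathsf P\Gamma_\beta\mathsf P$ vanish for $\beta=c/2$ and $\beta=\pi-c/2$.

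Put $\hat z(\zeta)u=u\oplus z(\zeta)u$ and $\hat z'(\zeta)u=u\oplus z'(\zeta)u$. We write $Zu,\hat Zu$ for the functions $z(\theta-ic/2)u,\hat z(\theta-ic/2)u$ of $\theta\in\mathbb R$, and $Z'u,\hat Z'u$ for $z'(\theta+ic/2)u,\hat z'(\theta+ic/2)u$. Scalar products of such functions include the integral over $\theta$. The fields are the forms
$$\widetilde\phi(\xi)[w,u]=\langle\hat Zw,a_\xi\hat Zu\rangle\ \text{ on }\mathcal Q,\qquad\widetilde\phi'(\eta)[w,u]=\langle\hat Z'w,b_\eta\hat Z'u\rangle\ \text{ on }\mathcal Q'.$$
The first component of $\hat Zu$ is constant in $\theta$, but it always appears multiplied by an $L^2$-function.

By a shift of contours, $\widetilde\phi(\xi)$ is given on $\mathcal D$ by the operator
$$\widetilde\phi(\xi)=z^\dagger(\xi)+\chi(\xi)+z(\xi^\sharp),\qquad\chi(\xi)|_{\mathcal H_n}=nP_n(\chi_1(\xi)\otimes1),$$
$$(\chi_1(\xi)\psi)(\theta)=\mathsf Pa_\xi(\theta-ic/2)\,\psi(\theta-ic),$$
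and likewise for $\widetilde\phi'(\eta)$. For diagonal $S$ these are, up to conventions, the operators of [9]. On $\mathcal D$ we have $\widetilde\phi(\xi^\sharp)\subset\widetilde\phi(\xi)^*$, and $\widetilde\phi$ is covariant under boosts. Since $p_1(\theta+ikc)+p_k(\theta-ic)=p_{k+1}(\theta)$, with $m_0=m_N=0$, also
$$U(x)\widetilde\phi(\xi)U(-x)=\widetilde\phi(e^{ip_1\cdot x}\xi),\qquad x\in\overline{W_{\rm L}}.\tag{2.3}$$

### 2.5 The main theorem

Define the weak commutant
$$\mathcal M=\big\{X\in\mathcal B(\mathcal H):\langle\widetilde\phi(\xi^\sharp)\Phi,X\Psi\rangle=\langle X^*\Phi,\widetilde\phi(\xi)\Psi\rangle\ \text{ for all }\xi\in\mathcal T,\ \Phi,\Psi\in\mathcal D\big\},$$
and let $\mathcal N$ be the weak commutant of the operators $\widetilde\phi'(\eta)$.

**Theorem 2.2.** *Assume* (S1)–(S5).

1. *$(\mathcal M,U,\Omega)$ is a Borchers triple with modular operator $\Delta=e^{2\pi K}$, and $\mathcal N=\mathcal M'$. The fields $\widetilde\phi(\xi)$ and $\widetilde\phi'(\eta)$ have closed extensions affiliated with $\mathcal M'$ and $\mathcal M$, respectively.*
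2. *There is $R_0<\infty$ such that $\Omega$ is cyclic and separating for $\mathcal A(O)$ whenever the double cone $O$ has width greater than $R_0$.*
3. *The net $\mathcal A$ is asymptotically complete, and its scattering operator is the factorizing one with two-particle $S$-matrix $S$.*

By Appendix A, the theorem applies to all the models listed in the introduction.

## 3 Wedge-locality

### 3.1 Weak commutativity

For a matrix function $b$ such as $b_\eta$, $b_\eta^+$ or $\mathsf P$, and $w,u\in\mathcal Q'$, put
$$B_b[w,u]=\langle\hat Z'w,b\hat Z'u\rangle,\qquad(E_bu)(\theta)=M(\theta-ic/2)\,\mathsf Pb(\theta)(\hat Z'u)(\theta).$$
Let $\psi\in\operatorname{Dom}e^{cq/2}$ and $\varphi=e^{cq/2}\psi$. Continuing (2.1) to $\theta+ic/2$, we see that $z^\dagger(\varphi)$ preserves $\mathcal Q'$ and that
$$B_b[z^\dagger(\varphi)w,u]=B_b[w,z(\varphi)u]+\langle\psi\otimes w,E_bu\rangle.\tag{3.1}$$
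So $E_b$ is the commutator of $Z$ with $B_b$. Accordingly, for $w,u\in\mathcal Q\cap\mathcal Q'$ we define the commutator form
$$\mathcal C(a,b)[w,u]=\langle\hat Zw,aE_bu\rangle-\langle E_{b^\dagger}w,a\hat Zu\rangle.$$
It is bilinear in $a,b$, and
$$\mathcal C(a^\dagger,b^\dagger)[w,u]=-\overline{\mathcal C(a,b)[u,w]}.\tag{3.2}$$

**Proposition 3.1.** *$\mathcal C(a_\xi,b_\eta)=0$ on $\mathcal Q\cap\mathcal Q'$ for all $\xi\in\mathcal T$, $\eta\in\mathcal T'$.*

*Proof.* In the first three steps, $\xi$ and $\eta$ are $\mathcal K_1$-valued and $b=b_\eta^+$. Fix a small $\delta>0$ and put $F(\zeta)u=M(\zeta)(u\otimes\eta(\zeta))$. Let $z_k$ be the $\mathcal K_k$-component of $z$, with $z_0=z_N=1$.

*Step 1.* Write $\mathcal C(a,b)=I-II$ according to its two terms. Substitute $\zeta=\theta+ic/2$ in $I$ and move the contour to $\mathbb R+i\delta$. Substitute $\zeta=\theta-ic/2$ in $II$ and move it to $\mathbb R-i\delta$. By (S2) no pole is met. We then use $z(\zeta)=M(\zeta)z'(\zeta)$ and the iterated bootstrap equation
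$$M(\zeta)(1\otimes\mu_k')=(\mu_k'\otimes1)\big(1\otimes M(\zeta-ikc)\big)\big(M(\zeta+ic)\otimes1\big).$$
The result is
$$I=\sum_{k=0}^{r-1}\int_{\mathbb R+i\delta}\Big\langle\hat z(\bar\zeta)w,\ a(\zeta-\tfrac{ic}2)\,\mu'_k\big(1\otimes F(\zeta-i(k+1)c)\big)z_k(\zeta)u\Big\rangle\,d\zeta,$$
$$II=\sum_{k=1}^{\bar r-1}\int_{\mathbb R-i\delta}\Big\langle z_{k+1}(\bar\zeta)w,\ \mu'_k\big(1\otimes F(\zeta-ikc)\big)\mathsf P_k\,a(\zeta+\tfrac{ic}2)\,\hat z(\zeta)u\Big\rangle\,d\zeta.$$

*Step 2: $a=a_\xi^+$.* The nonzero terms are the $k$-th of $I$ and the $(k+1)$-th of $II$, for $0\le k\le\bar r-2$. By the first identity in (S3), these two have the same integrand. Fix the rapidities $\theta_j$ of the other particles. By (S4), the only possible poles between the two contours are simple poles at $\zeta=\theta_j$, where particle $j$ has label $k$ or $k+2$. By Lemma 2.1, $z_k(\zeta)u$ vanishes there in the first case, and $z_{k+2}(\bar\zeta)w$ in the second. Hence $I=II$.

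*Step 3: $a=(a_\xi^+)^\dagger$.* Put $\xi^*(\zeta)=\xi(\bar\zeta)^*$ and
$$J_k^\pm(R,j)=\int_{\mathbb R\pm i\delta}\Big\langle z_k(\bar\zeta)w,\ \xi^*(\zeta-ijc)\,R\,\big(1\otimes F(\zeta-ijc)\big)z_k(\zeta)u\Big\rangle\,d\zeta.$$
Then
$$I=\sum_{k=0}^{r-1}I_k,\quad I_k=J^+_k(R^s_k,k+1),\qquad II=\sum_{k=2}^{\bar r}II_k,\quad II_k=J_k^-(R_k^t,k-1).$$
Let $G(\beta)=\int_{\mathbb R-i\beta}\langle w,\xi^*(\zeta)F(\zeta)u\rangle\,d\zeta$. By (S4) it is constant between consecutive multiples of $c$. We have $I_0=G(c-\delta)$ and, in case (A), $II_N=G(rc+\delta)$. We claim that for $1\le j\le r$
$$G(jc+\delta)-G(jc-\delta)=I_{j-1}-II_{j+1},\tag{3.3}$$
where terms with a label outside $\{1,\dots,r\}$ are omitted.

To prove this, fix the particle number $n$ and the labels $k_1,\dots,k_n$. The left side is $\int\langle w(\bar{\boldsymbol\theta}),\mathcal R(\boldsymbol\theta)u(\boldsymbol\theta)\rangle\,d\boldsymbol\theta$, where $\mathcal R$ is the difference of the two $\zeta$-integrals. It is bounded and holomorphic for $|\operatorname{Im}\theta_l|<\delta/2$. By Lemma 2.1 we may move each $\theta_l$ to $\mathbb R+i\epsilon_l$. We choose the $\epsilon_l$ distinct and much smaller than $\delta$, positive if $k_l=j-1$ and negative if $k_l=j+1$.

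Now $\mathcal R$ is a sum of residues at the distinct simple poles $\zeta=\theta_l-ijc$, $k_l=j\pm1$, and each residue is bounded on the new contours. The function $\langle w(\bar{\boldsymbol\theta}),\xi^*(\zeta)F(\zeta)u(\boldsymbol\theta)\rangle$ is symmetric in the pairs $(\theta_l,k_l)$, by (S1) and $S$-symmetry. So in the $l$-th residue we may bring $\theta_l$ to the first place. By (S4) we get $1/n$ times the integrand of $I_{j-1}$ if $k_l=j-1$, and of $-II_{j+1}$ if $k_l=j+1$, with $\theta_l$ in the role of $\zeta$.

In the first case, move $\theta_l$ up to $\mathbb R+i\delta$. The poles which it could meet belong to particles of label $j\pm1$. Those of label $j+1$ lie below the starting contour, and those of label $j-1$ are removed by the zeros of $u$. In the second case, move $\theta_l$ down to $\mathbb R-i\delta$, for the same reasons. Finally, return the other variables to the real line. Summing over $l$ and over the labels proves (3.3).

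Summing (3.3) over $j$, we obtain $I-II=0$ in case (A), and $I-II=G(\pi/2)$ in case (B).

*Step 4.* By (3.2), this settles all four terms of $\mathcal C(a_\xi,b_\eta)$ in case (A). In case (B), put $M^{x,y}=(x^*\otimes1)M(\zeta)(1\otimes y)$ for $\zeta=\theta-i\pi/2$. Two terms remain, and they add up to
$$\int\big\langle w,\big(M^{\Theta x,y}-(M^{x,\Theta y})^*\big)u\big\rangle\,d\theta,\qquad x=\xi(\theta+\tfrac{i\pi}2),\quad y=\eta(\theta-\tfrac{i\pi}2).$$
Expand $M^{x,y}$ as a sum of products of the operators $S_l^{e,e'}$, which act on different tensor factors. Then (S5) gives $(M^{x,y})^*=M^{\Theta x,\Theta y}$, so the integrand vanishes. ∎

Exchanging left and right only changes the sign of $\mathcal C$. The remaining hypotheses used in this section are also symmetric under this exchange. Every statement below therefore has a *mirror version* for $\widetilde\phi'$ and $\mathcal N$.

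### 3.2 Regularity on the adjoint domain

Put $\hat\phi(\xi)=(\widetilde\phi(\xi^\sharp)|_{\mathcal D})^*$. Let $\mathcal D^*$ be the space of vectors $v$ which lie in the domains of all $\hat\phi(\xi)$ and satisfy
$$\|v\|_*=\|v\|+\sup_{\|\xi\|_{\mathcal T}\le1}\|\hat\phi(\xi)v\|<\infty.$$
It contains $\mathcal D$. We call $u\in\mathcal H_n$ *regular* if

- $z(\theta)u$ continues analytically to $\mathbb S_{-c,0}$ and is bounded on closed substrips, and
- $g(\zeta)z(\zeta)u\in H^2(\mathbb S_{-s,0})$ for all $s<c$ and all scalar $g\in H^2\cap H^\infty(\mathbb S_{-s,0})$.

The form $\widetilde\phi(\xi)$ is defined on regular vectors, since $\xi$ is integrable on horizontal lines.

**Proposition 3.2.** *All components of $v\in\mathcal D^*$ are regular. For $0<s<c$ there is $C_s$, locally bounded in $s$, such that*
$$\sup_{\theta\in\mathbb R}\|z(\theta-is)v_n\|\le C_s^n\|v\|_*.$$

*Proof.* Subtracting the creation and annihilation parts of $\widetilde\phi(\xi)$, we have
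$$|\langle\chi(\xi)P_nf,v_n\rangle|\le C\sqrt n\,\|\xi\|_{\mathcal T}\|v\|_*\|f\|,\qquad f\in\Pi\mathcal O_n.\tag{3.4}$$
Let $\sigma_j$ move the $j$-th variable to the first place. By (2.2), the scalar product in (3.4) equals $\sum_{j,\beta}t_{j\beta}(\xi,f)$, where
$$t_{j\beta}(\xi,f)=\big\langle e^{cq_1}\,\Gamma^\circ_\beta\big(\xi(\theta_1+i\beta+\tfrac{ic}2)\big)D_n(\sigma_j)f,\ v_n\big\rangle.$$
We isolate one of these terms by interpolation in $\xi$.

Fix $t\in\mathbb R$, $\beta_0\in\mathsf B$ and a unit vector $x\in\mathcal E$. Put
$$g(\zeta)=e^{-(\zeta-t)^2},\qquad h(\zeta)=\tanh\frac{\zeta-t}8,\qquad y_{j\beta}=h(\theta_j+i\beta+\tfrac{ic}2).$$
Then $t_{j\beta}(h^d\xi,f)=t_{j\beta}(\xi,y_{j\beta}^df)$. Expand
$$\prod_{(j,\beta)\ne(1,\beta_0)}(y-y_{j\beta})=\sum_de_d(\boldsymbol\theta)\,y^d.$$
Since $|h|\le1$ for $|\operatorname{Im}\zeta|\le2\pi$, we have $e_d\mathcal O_n\subset\mathcal O_n$ and $\sum_d\sup|e_d|\le2^{n|\mathsf B|}$. In the following sum, all terms with $(j,\beta)\ne(1,\beta_0)$ cancel:
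$$\sum_d\langle\chi(h^dgx)P_n(e_df),v_n\rangle=\langle e^{cq_1}V\,\Gamma^\circ_{\beta_0}(x)f,\ v_n\rangle,$$
where
$$V=g(\theta_1+i\beta_0+\tfrac{ic}2)\prod_{(j,\beta)\ne(1,\beta_0)}(y_{1\beta_0}-y_{j\beta}).$$
By (3.4) this is at most $C^n\|v\|_*\|f\|$, with $C$ independent of $t$.

Put $\tilde V(\zeta,\boldsymbol\theta')=\overline{V(\bar\zeta-ic,\boldsymbol\theta')}$, where $\boldsymbol\theta'=(\theta_2,\dots,\theta_n)$ is real. As $\Pi\mathcal O_n$ is a core for $e^{cq_1}$, the function $\tilde V\,\Gamma^\circ_{\beta_0}(x)^*v_n$ belongs to $H^2(\mathbb S_{-c,0})$ in $\theta_1$, with norm at most $C^n\|v\|_*$.

A zero of $V$ in $\theta_1$ has imaginary part $\beta-\beta_0$, which is either $0$ or of modulus at least $c$. So $\tilde V$ has no zeros in the open strip. From
$$\tanh a-\tanh b=\frac{\sinh(a-b)}{\cosh a\cosh b}$$
we get $|\tilde V(t-is,\boldsymbol\theta')|\ge C_s^{-n}$, uniformly in $t$ and $\boldsymbol\theta'$. Dividing by $\tilde V$ continues $\Gamma^\circ_{\beta_0}(x)^*v_n$ to $\mathbb S_{-c,0}$. The continuation is determined by its boundary values, so it is independent of $t$. Evaluation at $\zeta=t-is$ gives the asserted bound for $\Gamma^\circ_{\beta_0}(x)^*v_n$.

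For fixed $\boldsymbol\theta'$, the function $\tilde V$ is outer, being a product of a Gaussian and finitely many hyperbolic factors without zeros in the open strip. By Smirnov's theorem [11, Theorem 2.11], the quotient of an $H^2$-function by an outer function is in $H^2$ if its boundary values are in $L^2$. Together with the bound just proved, this gives the $H^2$-property in the definition of regularity.

Finally, the ranges of the operators $\Gamma_\beta^\circ(x)$ span $\mathcal K$. They span $\mathcal K_2,\dots,\mathcal K_r$ by surjectivity of the $\mu_k$, and $\mathcal K_1$ by nondegeneracy of $\mu_1$. So the conclusions hold for $v_n$ itself. ∎

**Lemma 3.3.** *If $v\in\mathcal D^*$ and $w\in\mathcal H_n$ is regular, then $\langle w,\hat\phi(\xi)v\rangle=\widetilde\phi(\xi)[w,v]$.*

*Proof.* Only the part $\chi$ needs an argument. By a shift of contours, it contributes to the right side
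$$\int\big\langle z(\theta-i\kappa)w,\ \mathsf Pa_\xi(\theta+i\kappa-\tfrac{ic}2)\,z(\theta+i\kappa-ic)v_n\big\rangle\,d\theta.\tag{3.5}$$
For $w\in\mathcal D$ we can shift further, until $v_n$ has a real argument. This gives $\langle\chi(\xi^\sharp)w,v_n\rangle$, as required.

The expression (3.5) is continuous in $w$ for the graph norm of $e^{\kappa q_1}$. If $w$ lies in the domain of this operator, then by Lemma 2.1 it is a limit of functions $f\in\Pi\mathcal O_n$ in the graph norm of $\sum e^{\kappa q_j}$. Then $P_nf\to w$ in the graph norm of $e^{\kappa q_1}$, and the identity extends to $w$. For a general regular $w$, apply this to $w\prod_je^{-\epsilon\theta_j^2}$ and let $\epsilon\to0$, using dominated convergence. ∎

**Corollary 3.4.** *$\mathcal M$ is a von Neumann algebra. For $X\in\mathcal M$ and $v\in\mathcal D^*$ we have $Xv\in\mathcal D^*$ and $\hat\phi(\xi)Xv=X\hat\phi(\xi)v$.*

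*Proof.* Let $u,v\in\mathcal D^*$, and let $u^{\le n},v^{\le n}$ be their truncations in particle number. By Lemma 3.3,
$$\big|\langle u^{\le n},\hat\phi(\xi)v\rangle-\langle\hat\phi(\xi^\sharp)u,v^{\le n}\rangle\big|\le C\sqrt{n+1}\,\big(\|u_n\|\|v_{n+1}\|+\|u_{n+1}\|\|v_n\|\big).$$
The bracket is summable in $n$, so the right side tends to zero along a subsequence. Hence $\langle u,\hat\phi(\xi)v\rangle=\langle\hat\phi(\xi^\sharp)u,v\rangle$.

By definition, $\mathcal M$ is a weakly closed $*$-invariant linear space containing $1$. Also by definition, $X\in\mathcal M$ maps $\mathcal D$ into $\mathcal D^*$ and intertwines $\widetilde\phi$ with $\hat\phi$. For $\Phi\in\mathcal D$ and $v\in\mathcal D^*$ we get
$$\langle\widetilde\phi(\xi^\sharp)\Phi,Xv\rangle=\langle\hat\phi(\xi^\sharp)X^*\Phi,v\rangle=\langle\Phi,X\hat\phi(\xi)v\rangle.$$
This is the second claim, and it shows that $\mathcal M$ is closed under products. ∎

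In particular, the closure of $\hat\phi(\xi)|_{\mathcal D^*}$ is affiliated with $\mathcal M'$.

### 3.3 Bounded operators in the weak commutant

**Proposition 3.5.** *Let $\eta=\eta^\sharp\in\mathcal T'$. There are $Y_\lambda\in\mathcal M$, $\lambda\ge1$, such that for every $\Psi\in\mathcal D$ both $Y_\lambda\Psi$ and $Y_\lambda^*\Psi$ converge to $\widetilde\phi'(\eta)\Psi$ as $\lambda\to\infty$.*

*Proof.* Fix $\lambda\ge1$ and $0<\epsilon<1$, and put $b=ib_\eta+\epsilon\mathsf P$. Let $\mathcal Q'_\ell$ consist of the vectors in $\mathcal Q'$ with at most $\ell$ particles, with norm $(\|u\|^2+\|Z'u\|^2)^{1/2}$. The form $L=\lambda\langle\cdot,\cdot\rangle+B_b$ is bounded on $\mathcal Q'_\ell$, and
$$\operatorname{Re}L[u,u]=\lambda\|u\|^2+\epsilon\|Z'u\|^2.$$
By the Lax–Milgram theorem there is $X_\ell\in\mathcal B(\mathcal H)$ with $\|X_\ell\|\le1/\lambda$ such that $X_\ell$ and $X_\ell^*$ map into $\mathcal Q'_\ell$ and
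$$L[y,X_\ell\Psi]=\langle y,\Psi\rangle,\qquad L[X_\ell^*\Phi,y]=\langle\Phi,y\rangle,\qquad y\in\mathcal Q'_\ell.$$
Fix $\Phi,\Psi\in\mathcal D$ and $\xi\in\mathcal T$, take $\ell$ large, and put $u=X_\ell\Psi$, $w=X_\ell^*\Phi$. Below, $C$ is independent of $\ell$ and $\epsilon$, and $C_\ell$ is independent of $\epsilon$. The estimates for $u$ hold equally for $w$.

*Step 1: a priori bounds.* The choice $y=u$ gives $\|Z'u\|\le C\epsilon^{-1/2}$. Now take $y=\mathsf N^2u$ and the real part. The part of $B_b$ which preserves the particle number contributes a nonnegative term, and the rest is bounded by $C\|(\mathsf N+1)^{3/4}u\|^2$. Hence $\|\mathsf Nu\|\le C$, and so $\|u_\ell\|\le C/\ell$.

*Step 2: analyticity on the other side.* Let $y\in\mathcal Q'_{\ell-1}$ and $\varphi=e^{cq/2}\psi$. Inserting $z^\dagger(\varphi)y$ as test vector and using (3.1), we find
$$L[y,z(\varphi)u]=\langle\psi\otimes y,\ Z\Psi-E_bu\rangle.$$
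As $\psi\in\operatorname{Dom}e^{cq/2}$ is arbitrary, this says that $u\in\mathcal Q$ and
$$Zu=(1\otimes X_{\ell-1})(Z\Psi-E_bu),\qquad\|Zu\|\le C_\ell\,\epsilon^{-1/2}.$$
Let $L$ act on the second factor of $\mathcal H_1\otimes\mathcal Q'_{\ell-1}$. For $y$ in this space we have shown
$$\langle y,Z\Psi\rangle=L[y,Zu]+\langle y,E_bu\rangle,\qquad\langle Z\Phi,y\rangle=L[Zw,y]+\langle E_{b^\dagger}w,y\rangle.\tag{3.6}$$

*Step 3: the commutator.* We claim that
$$\widetilde\phi(\xi)[\Phi,u]-\widetilde\phi(\xi)[w,\Psi]=-\mathcal C(a_\xi,b)[w,u]+O(\ell\|w_\ell\|\|u_\ell\|),\tag{3.7}$$
with an implied constant independent of $\ell$ and $\epsilon$.

For the block $a^\circ=\mathsf Pa_\xi\mathsf P$, use (3.6) with $y=a^{\circ*}Zw$ and $y=a^\circ Zu$. The two terms containing $L$ cancel, because $a^\circ$ acts on the first factor. What remains is $-\mathcal C(a^\circ,b)[w,u]$.

For the creation part, use the second identity of (3.6) with $y=\xi(\cdot+ic/2)\otimes(u-u_\ell)$, together with $\langle z(\xi)w,\Psi\rangle=L[z(\xi)w,u]$. We get the corresponding part of $-\mathcal C(a_\xi,b)$, plus
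$$-L[z(\xi)w,u_\ell]-\langle E_{b^\dagger}w,\ \xi(\cdot+ic/2)\otimes u_\ell\rangle.$$
The first term equals $-i\langle z(\xi)w_\ell,z'(\eta)u_\ell\rangle$. In the second, only the part of $E_{b^\dagger}w$ coming from $z'^\dagger(\eta)$ contributes. We shift the contour so that $M$ has a real argument and is unitary. This bounds the term by $\|\xi\|\|\eta\|\|w_\ell\|\|u_\ell\|$. The annihilation part is treated in the same way, and (3.7) follows.

By Proposition 3.1, $\mathcal C(a_\xi,b)=\epsilon\,\mathcal C(a_\xi,\mathsf P)$. After a shift by $ic/4$, the first term of $\mathcal C(a_\xi,\mathsf P)[w,u]$ is
$$\int\big\langle\hat z(\theta-\tfrac{ic}4)w,\ a_\xi(\theta-\tfrac{ic}4)M(\theta-\tfrac{3ic}4)\,z'(\theta+\tfrac{ic}4)u\big\rangle\,d\theta.$$
By the three lines theorem and Steps 1 and 2, the $L^2$-norms of $z(\theta-ic/4)w$ and $z'(\theta+ic/4)u$ are at most $C_\ell\epsilon^{-1/4}$. The second term is analogous. Therefore
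$$\big|\langle\widetilde\phi(\xi^\sharp)\Phi,X_\ell\Psi\rangle-\langle X_\ell^*\Phi,\widetilde\phi(\xi)\Psi\rangle\big|\le C_\ell\,\epsilon^{1/2}+C/\ell.$$

*Step 4: the limit.* Take a weak limit point of $X_\ell$ as $\epsilon\to0$, and then a weak limit point $X$ of these as $\ell\to\infty$. By Step 3, $X\in\mathcal M$, and $\|X\|\le1/\lambda$.

On $\mathcal D$, the form $B_{\mathsf P}$ is given by an operator $\Lambda$. For large $\ell$ we have $X_\ell(\lambda+i\widetilde\phi'(\eta)+\epsilon\Lambda)\Psi=\Psi$, and similarly for the adjoint. Hence
$$X(\lambda+i\widetilde\phi'(\eta))\Psi=\Psi=X^*(\lambda-i\widetilde\phi'(\eta))\Psi,\qquad\Psi\in\mathcal D.$$
It follows that $\lambda X$ and $\lambda X^*$ tend strongly to $1$ as $\lambda\to\infty$. The operator $Y_\lambda=-i\lambda(1-\lambda X)$ satisfies
$$Y_\lambda\Psi=\lambda X\widetilde\phi'(\eta)\Psi,\qquad Y_\lambda^*\Psi=\lambda X^*\widetilde\phi'(\eta)\Psi,$$
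which proves the proposition. ∎

### 3.4 Construction of the Borchers triple

We define the *degree* of a state as the sum of the labels of its particles.

**Lemma 3.6.** *Let $\mathcal F\ni\Omega$ be a closed translation invariant subspace such that $\widetilde\phi(\xi)(\mathcal F\cap\mathcal D)\subset\mathcal F$ for all $\xi\in\mathcal T$. Then $\mathcal F=\mathcal H$.*

*Proof.* Suppose that $\mathcal F$ contains all vectors of degree at most $d$. Let $\Psi\in\mathcal D$ have degree $d$, and let $\xi$ be $\mathcal K_1$-valued. Then the component of degree $d+1$ of $\widetilde\phi(\xi)\Psi$ lies in $\mathcal F$, since its other components have lower degree.

Let $u$ have degree $d+1$ and be orthogonal to all vectors of that degree in $\mathcal F$. We must show that $u=0$. By translation invariance we may assume that $u$ has bounded energy, so that $z(\theta)u$ has compact support in $\theta$. We have
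$$\sum_{k=0}^{r-1}\int\big\langle z_{k+1}(\theta)u,\ \mu_k\big(\xi(\theta+ikc)\otimes z_k(\theta-ic)\Psi\big)\big\rangle\,d\theta=0.$$
By Mergelyan's theorem, polynomials times a Gaussian are dense among the continuous functions on a finite union of horizontal segments. So each summand vanishes separately, with $\xi(\theta+ikc)$ replaced by any continuous function. For $k=0$ this gives $z_1(\theta)u=0$.

For $k\ge1$, take the function $e^{-i\omega\theta}x$ with $x\in\mathcal K_1$, and $\Psi=P_n(e^{i\omega\theta_1}f)$ with $f\in\Pi\mathcal O_n$ of degree $d$. Divide by $e^{c\omega}$ and let $\omega\to\infty$. Only the permutations which leave $\theta_1$ in the first place survive. Thus $z_{k+1}u$ is orthogonal to $\mu_k(x\otimes\mathsf P_ke^{cq_1}f)$. The functions $e^{cq_1}f$ are dense and $\mu_k$ is surjective, so $z_{k+1}u=0$. Hence $u=0$. ∎

*Proof of Theorem 2.2(1).* The algebra $\mathcal M$ is boost invariant, and (2.3) gives $\operatorname{Ad}U(x)\mathcal M\subset\mathcal M$ for $x\in\overline{W_{\rm R}}$. By positivity of the energy, the subspaces $\overline{\mathcal M\Omega}$ and $\overline{\mathcal M'\Omega}$ are then invariant under all translations.

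The projection onto $\overline{\mathcal M'\Omega}$ belongs to $\mathcal M$. By Corollary 3.4, this subspace satisfies the hypothesis of Lemma 3.6. By Proposition 3.5, $\overline{\mathcal M\Omega}$ satisfies the mirror hypothesis. So $\Omega$ is cyclic and separating for $\mathcal M$.

To find $\Delta$ we adapt an argument of Buchholz and Lechner [7]. The operator $\Delta$ commutes with $K$. By Borchers' theorem [5], $\Delta^{it}$ acts on the translations as a boost of rapidity $\pm2\pi t$. In particular it preserves the mass-$m$ subspace $L^2(\mathbb R,\mathcal E)$. For $X\in\mathcal M$ and $\xi\in\mathcal T$ we have $\langle X^*\Omega,\xi\rangle=\langle\xi^\sharp,X\Omega\rangle$. Hence
$$\|\Delta^{-1/2}\xi\|=\|\xi^\sharp\|=\|e^{-\pi q}\xi\|.$$
Since $\mathcal T$ is a core for $e^{-\pi q}$, restriction to bounded spectral subspaces of $q$ shows that $\Delta=e^{2\pi q}$ on $L^2(\mathbb R,\mathcal E)$.

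The unitary $W=\Delta^{it}e^{-2\pi itK}$ therefore commutes with the translations, normalizes $\mathcal M$, and fixes $\Omega$ and $L^2(\mathbb R,\mathcal E)$. If $\Psi\in\mathcal D$ is fixed by $W$, then for all $X\in\mathcal M$
$$\langle W\widetilde\phi(\xi)\Psi,X\Omega\rangle=\langle\Psi,W^*XW\xi^\sharp\rangle=\langle\Psi,X\xi^\sharp\rangle=\langle\widetilde\phi(\xi)\Psi,X\Omega\rangle.$$
So Lemma 3.6 applies to the fixed space of $W$, and $W=1$.

Every element of $\mathcal M'$ commutes with the operators $Y_\lambda$ of Proposition 3.5. Passing to the limit gives $\mathcal M'\subset\mathcal N$. By the mirror statements, $\mathcal N$ is a von Neumann algebra with cyclic and separating vector $\Omega$, and its modular group is given by the boosts. These preserve $\mathcal M'$, for which $\Omega$ is cyclic. Takesaki's theorem [23] gives $\mathcal M'=\mathcal N$. The affiliation statements follow from Corollary 3.4 and its mirror version. ∎

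## 4 Local observables

For $R>0$ consider the map
$$\Xi:\mathcal M\ni X\longmapsto\Delta^{1/4}U((0,R))X\Omega=e^{-RH}\Delta^{1/4}X\Omega,$$
where $H$ is the Hamiltonian. Let $\Xi_n$ be its $n$-particle component.

**Proposition 4.1.** *There is $C$ such that for $mR\ge1$ and $n\ge1$ the nuclear norm of $\Xi_n$ is at most $(Ce^{-mR/2})^n$.*

*Proof.* Let $\|X\|\le1$, $g(\zeta)=1/\cosh(\zeta/8)$ and $w=\prod_jg(\theta_j)\,(X\Omega)_n$. We have $\|X\Omega\|_*\le2$. So Proposition 3.2 and Lemma 2.1 give $\|e^{\kappa q_j}w\|\le C^n$ for all $j$.

Next, $\Delta^{1/2}X\Omega=Y\Omega$ with $Y\in\mathcal M'=\mathcal N$ and $\|Y\|\le1$. The mirror statements bound $\|e^{\pi K}w\|$ and $\|e^{-\kappa q_j}e^{\pi K}w\|$ by $C^n$. By the Cauchy–Schwarz inequality, $\tilde w=e^{\pi K/2}w$ satisfies $\|e^{\pm\kappa q_j/2}\tilde w\|\le C^n$. By convexity,
$$\|\tilde w(\cdot+i\boldsymbol\lambda)\|\le C^n\qquad\text{whenever }|\lambda_j|\le\epsilon:=\kappa/2n.\tag{4.1}$$

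On $L^2(\mathbb R)$ consider
$$T=\frac1{\cosh\theta}\,\frac1{\cosh\epsilon q}\,\frac1{\cosh\theta}.$$
It satisfies $0<T\le1$, has a positive continuous kernel, and $\operatorname{Tr}T=1/\epsilon$. Let $T_n=T^{\otimes n}$. Its inverse is an average of shifts by $\pm i\epsilon$ in each variable, multiplied by hyperbolic cosines. Now $\Xi_n(X)$ is $\tilde w$ times
$$\prod_j\frac{e^{-Rm_{k_j}\cosh\theta_j}}{g(\theta_j-i\pi/2)},$$
and $m_k\ge m$. Hence (4.1) yields
$$\|T_n^{-1}\Xi_n(X)\|\le\rho_n:=(Ce^{-mR/2})^n.$$

Restrict the closed form $\|T_n^{-1}\Psi\|^2$ to $\mathcal H_n$. Since $T_n$ is compact, the closure of the form domain has an orthonormal eigenbasis $(e_i)$ of this form, with eigenvalues $s_i^2=\|T_n^{-1}e_i\|^2$. Then $|\langle e_i,\Xi_n(X)\rangle|\le\rho_n/s_i$. Jensen's inequality gives $1/s_i\le\langle e_i,T_ne_i\rangle$. So the nuclear norm of $\Xi_n$ is at most $\rho_n\operatorname{Tr}(P_nT_n)$.

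Each $D_n(\sigma)$ is a permutation of the variables followed by a unitary matrix function. As the kernel of $T$ is positive,
$$\operatorname{Tr}(P_nT_n)\le(\dim\mathcal K)^n\,h_n,\qquad h_n=\frac1{n!}\sum_\sigma\int\prod_jT(\theta_{\sigma(j)},\theta_j)\,d\boldsymbol\theta.$$
The number $h_n$ is the trace of the $n$-th symmetric power of $T$. Therefore
$$h_n\le2^n\det(1-T/2)^{-1}\le2^ne^{\operatorname{Tr}T}=(2e^{2/\kappa})^n,$$
which completes the proof. ∎

*Proof of Theorem 2.2(2).* By Proposition 4.1, $\Xi$ is nuclear for all $R$ greater than some $R_0$. Put $\mathcal M_t=\operatorname{Ad}U((0,t))\mathcal M$ and $\mathcal A(s,t)=\mathcal M_s\cap\mathcal M_t'$. The algebra $\mathcal M$ is a factor, because its centre is fixed by the modular group and $\mathbb C\Omega$ is the fixed space of the boosts. For an inclusion of factors, nuclearity of $\Xi$ implies the split property [6, Theorem 3.3]. Thus for $t-s>R_0$ there is a type I factor between $\mathcal M_t$ and $\mathcal M_s$.

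The rest follows the lines of [16]. In the resulting tensor decomposition of $\mathcal H$, we have $\mathcal M'_{s'}=\mathcal L_{s'}\otimes1$ and $\mathcal M_{t'}=1\otimes\mathcal R_{t'}$ for $s'\le s$ and $t'\ge t$. Hence $\mathcal A(s',t')=\mathcal L_{s'}'\otimes\mathcal R_{t'}'$, and in particular
$$\mathcal A(s',t)\vee\mathcal A(s,t')=\mathcal A(s',t').$$
So the translates of one algebra $\mathcal A(s,t)$ with $t-s>R_0$ generate all the $\mathcal A(s',t')$.

The algebras $\bigvee_t\mathcal M_t$ and $\bigvee_t\mathcal M_t'$ are translation invariant and have the unique vacuum as a cyclic vector, so they are irreducible. Hence $\bigcap\mathcal L_{s'}$ and $\bigcap\mathcal R_{t'}$ are trivial, and the $\mathcal A(s',t')$ generate $\mathcal B(\mathcal H)$. The Reeh–Schlieder argument now shows that $\Omega$ is cyclic for every double cone of width greater than $R_0$. It is separating by locality. ∎

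## 5 Scattering states

For the heavy particles we have no explicit wedge-local creation operators. The next lemma replaces them. It says that $\mathcal M$ does not see a particle far to the left.

**Lemma 5.1.** *Let $\psi_\omega(\theta)=e^{i\omega\theta}e^{-\alpha(\theta-\theta_0)^2}x$, where $\alpha>0$, $\theta_0\in\mathbb C$ and $x\in\mathcal K_k$. For every $n$ there are $C,\delta>0$ such that*
$$\big\|\big(X\psi_\omega-z^\dagger(\psi_\omega)X\Omega\big)_n\big\|\le Ce^{-\delta\omega}\|X\|,\qquad X\in\mathcal M,\ \omega\ge0.$$

*Proof.* Let $\|X\|\le1$ and $v=X\Omega$. Denote the vector to be estimated by $\varrho(\psi_\omega)$. We have $\psi_\omega\in\mathcal D^*$ and $\|X\psi_\omega\|_*\le Ce^{c\omega}$. By $S$-symmetrization and (S2), for $\zeta\in\mathbb R-is$ with $0<s<c$,
$$\|z(\zeta)z^\dagger(\psi)v_{n-1}-\psi(\zeta)\otimes v_{n-1}\|\le C\|\psi\|\,\|z(\zeta)v_{n-1}\|.\tag{5.1}$$
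With Proposition 3.2 it follows that $\varrho=\varrho(\psi_\omega)$ is regular, with $\|\varrho\|\le C$ and $\|z(\theta-is)\varrho\|\le C_se^{c\omega}$. By the three lines theorem, for any Gaussian weight $\gamma$ and any $\vartheta\in(\frac12,1)$,
$$\|\gamma Z\varrho\|\le C\|\varrho\|^{1-\vartheta}e^{\vartheta c\omega}.\tag{5.2}$$

We use induction on $k$. For $k=1$ we have $\psi_\omega\in\mathcal T$ and $X\psi_\omega=\hat\phi(\psi_\omega)v$. Take the scalar product with $\varrho$ and use Lemma 3.3. Apart from $z^\dagger(\psi_\omega)$, all terms of (2.2) evaluate $\psi_\omega$ at a height $\beta\ge3c/2$. Hence $\|\varrho\|^2\le Ce^{-3c\omega/2}e^{c\omega}$.

Now suppose the claim holds for a label $k<r$. Let $\xi$ be a Gaussian times $x_1\in\mathcal K_1$, independent of $\omega$. Then
$$\widetilde\phi(\xi)\psi_\omega=e^{c\omega}\psi'_\omega+O(1),$$
where $\psi'_\omega$ is a packet of the same form with direction $\mu_k(x_1\otimes x)$. Every packet of label $k+1$ is a finite linear combination of such $\psi_\omega'$.

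Put $w=\varrho(\psi'_\omega)$. By Corollary 3.4 and Lemma 3.3,
$$e^{c\omega}\langle w,X\psi'_\omega\rangle=\chi(\xi)[w,\varrho(\psi_\omega)]+\chi(\xi)[w,z^\dagger(\psi_\omega)v_{n-1}]+O(1),$$
where $\chi(\xi)[w,u]=\langle Zw,a_\xi Zu\rangle$. By (5.1), (5.2) and a shift of the contour, the second term on the right is
$$e^{c\omega}\langle w,z^\dagger(\psi'_\omega)v_{n-1}\rangle+O(e^{\vartheta c\omega}).$$
Applying (5.2) to the first term, we get
$$\|w\|^2\le Ce^{(2\vartheta-1)c\omega}\|\varrho(\psi_\omega)\|^{1-\vartheta}+Ce^{-(1-\vartheta)c\omega}.$$
For $\vartheta$ close enough to $\frac12$, this decays exponentially by the induction hypothesis. ∎

*Proof of Theorem 2.2(3).* In case (B), the masses $m<m_2<2m$ are isolated. In case (A), the degree modulo $N$ defines a $\mathbb Z_N$ symmetry which commutes with $U$ and preserves $\mathcal M$. In the sector of charge $k$ the mass $m_k$ is isolated, since $|\sin(x+y)|<|\sin x|+|\sin y|$ when $\sin x\sin y\ne0$.

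We can therefore form Haag–Ruelle operators $Y_t$ from local operators, of definite charge in case (A), smeared over a small interval of boosts. Their standard properties are as follows [3, Chapter 5], [16].

- The vector $Y_t\Omega=\psi\in C_c^\infty(\mathbb R,\mathcal K_k)$ is independent of $t$.
- The energy transfer of $Y_t$ is bounded, and $\|Y_t\|=O(|t|)$.
- For any $\epsilon>0$, up to a norm error $O(|t|^{-\infty})$, $Y_t$ is localized within distance $\epsilon|t|$ of $\{(t,tv):v\in\mathcal V\}$. Here the velocity support $\mathcal V$ can be taken arbitrarily close to $\tanh(\operatorname{supp}\psi)$.

By part (2), the vectors $\psi$ obtained in this way are dense among those supported in any given interval.

Take $Y_{1,t},\dots,Y_{n,t}$ with $\mathcal V_1<\dots<\mathcal V_n$, and let $t\to+\infty$. Choose $v$ strictly between $\mathcal V_1$ and $\mathcal V_2$, and put $y_t=(t,tv)$. Up to $O(t^{-\infty})$, the product $Y_{2,t}\cdots Y_{n,t}$ commutes with $Y_{1,t}$ and equals $U(y_t)X_tU(-y_t)$, where $X_t\in\mathcal M$ has polynomially bounded norm.

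The phase of $U(-y_t)\psi_1$ has derivative $m_kt(v\cosh\theta-\sinh\theta)\ge\epsilon't$ on the support of $\psi_1$, for some $\epsilon'>0$. Write
$$U(-y_t)\psi_1=\int e^{i\omega\theta}e^{-\theta^2}h_t(\omega)\,d\omega.$$
Integration by parts shows that $\int|h_t|$ is polynomially bounded and that $\int_{\omega<\epsilon't/2}|h_t|=O(t^{-\infty})$. By Lemma 5.1, in each particle number,
$$Y_{1,t}Y_{2,t}\cdots Y_{n,t}\Omega=z^\dagger(\psi_1)\,Y_{2,t}\cdots Y_{n,t}\Omega+O(t^{-\infty}).$$
Only finitely many particle numbers occur, because the energy is bounded. Induction on $n$ gives
$$(\psi_1\times\dots\times\psi_n)^{\rm out}=z^\dagger(\psi_1)\cdots z^\dagger(\psi_n)\Omega.$$
For $t\to-\infty$ the leftmost particle is the one with the largest velocity. The same argument gives
$$(\psi_1\times\dots\times\psi_n)^{\rm in}=z^\dagger(\psi_n)\cdots z^\dagger(\psi_1)\Omega.$$

An $S$-symmetric function is determined by its values on one ordered sector. Hence both families are total, which is asymptotic completeness. For $\theta_1<\dots<\theta_n$, the outgoing and incoming wave functions of $\Psi\in\mathcal H_n$ are $\sqrt{n!}\,\Psi(\theta_1,\dots,\theta_n)$ and $\sqrt{n!}\,\Psi(\theta_n,\dots,\theta_1)$. They are related by the ordered product of the matrices $S(\theta_j-\theta_l)$, $l<j$. ∎

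## 6 Outlook

We have not shown that double cones of width at most $R_0$ contain nontrivial observables. This would require estimates which continue many rapidities at once. We have also not decided whether $\widetilde\phi(\xi)$, for $\xi=\xi^\sharp$, is essentially self-adjoint on $\mathcal D$, as the construction does not need it.

The bound state operator is quadratic in $z,z^\dagger$ because the elementary particle has only simple poles, all due to fusion. This fails for the $D_n$ and $E_n$ theories, and for the sine-Gordon model with several breathers. There we expect terms of higher order. The open question is whether Proposition 3.2 has an analogue for them.

## Appendix A. Properties of the $S$-matrices

### A.1 The $Z(N)$-Ising and affine Toda models

Here $\mathcal K_k=\mathbb C$ and $c=\pi/N$. Put
$$(x)=\frac{\sinh\frac12(\zeta+ixc)}{\sinh\frac12(\zeta-ixc)},$$
and
$$\{x\}=(x-1)(x+1)\qquad\text{or}\qquad\{x\}=\frac{(x-1)(x+1)}{(x-1+B)(x+1-B)},\quad0<B<2,$$
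for the $Z(N)$-Ising model [13] and the Toda theory [4], respectively. Then $S_{kl}=\prod\{x\}$, where $x$ runs from $|k-l|+1$ to $k+l-1$ in steps of two.

Property (S1) is clear. The function $S_{kl}$ is the product of the $S_{11}$ over two strings of $k$ and $l$ rapidities with spacing $2ic$. Also $\{x\}\{2N-x\}=1=\{N\}$, so $S_{lN}=1$. This gives the bootstrap equation. At $\zeta=0$ we have $\{1\}=-1$ and $\{x\}=1$ for $3\le x\le2N-3$, so $S_{kk}(0)=-1$. After cancellations only $x\le N-1$ occur, and the factors involving $B$ have their poles in $\mathbb S_{-\pi,0}+2\pi i\mathbb Z$. This gives (S2).

For $1\le k\le N-2$, the residue of $S_{k1}=\{k\}$ at $i(k+1)c$ is $i\rho_k$, and that of $S_{k+1,1}$ at $ikc$ is $-i\rho_k$. For the $Z(N)$-Ising model
$$\rho_k=\frac{2\sin kc\,\sin(k+1)c}{\sin c}>0.$$
For the Toda theory this is multiplied by
$$\frac{\sin\frac{Bc}2\,\sin\frac{(2-B)c}2}{\sin(k+\frac B2)c\;\sin(k+1-\frac B2)c}>0.$$
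So (S3)–(S5) hold with $\mu_k=\mu_k'=\sqrt{2\pi\rho_k}$ and $\mu_{N-1}=\mu'_{N-1}=1$.

### A.2 The principal chiral model

Here $c=\pi/N$ and $\mathcal K_k=\Lambda^k\otimes\Lambda^k$, with $\Lambda^k=\Lambda^k\mathbb C^N$. Put $y=\zeta/2\pi i$, and let $\mathsf F$ be the flip. The elementary amplitude is [1, 25]
$$S_{11}=\frac{\sin\pi(y-\frac1N)}{\sin\pi(y+\frac1N)}\;\check R\otimes\check R,\qquad\check R=\frac{\Gamma(1-y)\Gamma(1+y-\frac1N)}{\Gamma(1+y)\Gamma(1-y-\frac1N)}\;\frac{y\mathsf F-\frac1N}{y-\frac1N}.$$

The other amplitudes are defined by fusion [14, 19], from which we use the following facts. Consider the product of the matrices $\check R$ which exchanges two strings of $k$ and $l$ rapidities, each descending in steps of $2ic$. It passes to the quotient $\Lambda^k\otimes\Lambda^l$. The resulting operators $\check R_{kl}$ satisfy (S1), and $\check R_{kk}(0)$ is a scalar. We have
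$$S_{kl}=(S_{kl}^{Z(N)})^{-1}\,\check R_{kl}\otimes\check R_{kl}.$$

By (S1), $\check R_{kk}(0)=\pm1$, so $S_{kk}(0)=-1$. All poles of $S_{11}$ lie in $2ic\mathbb Z$, and by Stirling's formula it is bounded on horizontal strips away from them. Hence $S_{kl}$ has poles only in $ic\mathbb Z$, and by unitarity none at $0$. This proves (S2).

Let $w_k(x\otimes\omega)=x\wedge\omega$ and $w_k'(\omega\otimes x)=\omega\wedge x$. Put $G_k(\omega\otimes x)=\sum_je_j\otimes(x\wedge\iota_j\omega)$, where $\iota_j$ is contraction with the basis vector $e_j$. Then
$$w_k^*w_k'=(-1)^k(\mathsf F-G_k),\qquad(1\otimes w'_{k-1})(w_{k-1}^*\otimes1)=(-1)^{k-1}G_k.$$
With $y_\pm=(k\pm1)/2N$, the fused matrix part of $\check R_{k1}$ is
$$\frac{y+y_-}{y-y_-}\cdot\frac{(y-y_-)\mathsf F-G_k/N}{y-y_+}.$$
The scalar factors telescope, and the reflection formula for $\Gamma$ gives
$$S_{k1}=\sigma_k\big((y-y_-)\mathsf F-G_k/N\big)^{\otimes2},$$
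$$\sigma_k=-\frac{\Gamma(y_--y)\,\Gamma(y-y_+)\,\Gamma(1-y-y_-)\,\Gamma(y+y_+)}{\Gamma(1+y-y_-)\,\Gamma(1-y+y_+)\,\Gamma(1-y-y_+)\,\Gamma(y+y_-)}.$$
For $k=N$ we have $G_N=\mathsf F$ and $\sigma_N=(y-y_+)^{-2}$. So $S_{N1}$ is the flip, and then so is every $S_{lN}$.

For $k<N$, the only poles of $\sigma_k$ with $0\le\operatorname{Re}y<\frac12$ are simple ones, at $y_+$ if $k<N-1$ and at $y_-$ if $k>1$. Their residues in $y$ are $\rho_k$ and $-\rho_{k-1}$, where
$$\rho_k=-\frac{\Gamma(-\frac1N)\,\Gamma(1-\frac kN)\,\Gamma(\frac{k+1}N)}{\Gamma(1+\frac1N)\,\Gamma(\frac kN)\,\Gamma(1-\frac{k+1}N)}>0.$$
At these two points the matrix in brackets is $(\mathsf F-G_k)/N$ and $-G_k/N$, respectively. All signs disappear in the tensor square. Thus (S3)–(S5) hold with
$$\mu_k=\gamma_k\,w_k\otimes w_k,\qquad\mu_k'=\gamma_k\,w_k'\otimes w_k',$$
where $\gamma_0=\gamma_{N-1}=1$ and $\gamma_k=2\pi\sqrt{\rho_k}/N$ otherwise.

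### A.3 The sine-Gordon model

Let $\nu=\beta^2/(8\pi-\beta^2)\in(\frac12,1)$ and $c=\pi(1-\nu)/2$. We are in case (B). The space $\mathcal K_1=\mathbb C^2$ is spanned by the soliton $e_+$ and the antisoliton $e_-$, with $\Theta e_\pm=e_\mp$. The breather spans $\mathcal K_2=\mathbb C$. The amplitudes are [12, 26]
$$S_{11}\,e_\pm\otimes e_\pm=S_0\,e_\pm\otimes e_\pm,$$
$$S_{11}\,e_\pm\otimes e_\mp=\frac{S_0}{\sinh\frac{i\pi-\zeta}\nu}\Big(i\sin\frac\pi\nu\;e_\pm\otimes e_\mp+\sinh\frac\zeta\nu\;e_\mp\otimes e_\pm\Big),$$
$$S_0(\zeta)=-\exp\Big(-i\int_0^\infty\frac{\sin\zeta t\;\sinh\frac{\pi(1-\nu)t}2}{t\,\sinh\frac{\pi\nu t}2\,\cosh\frac{\pi t}2}\,dt\Big),\qquad|\operatorname{Im}\zeta|<\pi\nu,$$
$$S_{12}=S_{21}=\frac{\sinh\zeta+i\sin c}{\sinh\zeta-i\sin c},\qquad S_{22}=\frac{\sinh\zeta+i\sin2c}{\sinh\zeta-i\sin2c}.$$
By [12, 26] they satisfy (S1), the crossing relation (S5), and the bootstrap equation with $\mu_1=\mu_1'$ proportional to $\varepsilon^*$, where $\varepsilon=e_+\otimes e_--e_-\otimes e_+$. Property (S2) can be read off the formulas.

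In $0\le\operatorname{Im}\zeta\le\pi/2$, the only pole of $S_{11}$ is at $2ic$. Its residue is $i\rho\,\varepsilon\varepsilon^*$, where
$$\rho=\nu\sin(\pi/\nu)\,S_0(2ic).$$
This is positive, because $\sin(\pi/\nu)$ and $S_0(2ic)$ are both negative. We take $\mu_1=\mu_1'=\sqrt{2\pi\rho}\,\varepsilon^*$.

The only pole of $S_{21}$ in this strip is at $ic$. Take the residue of the bootstrap equation for $S_{12}$ at this point, using $S_{11}(0)=-1$ and $(\varepsilon^*\otimes1)(1\otimes\varepsilon)=-1$. This shows that the residue of $S_{21}$ is $i\rho=-\frac i{2\pi}R_2^t$. Hence (S4) holds as well.
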